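# Low-frequency Raman scattering in percolators above threshold: exact laws for dipolar and other long-range mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency Raman coupling coefficient $C(\omega)$ of three-dimensional bond percolators is determined rigorously, at every concentration above threshold and for averages over windows as narrow as $\omega^{2-\epsilon}$. If the modulation of the pair polarizability decays as $r^{-3-s}$, then $C$ is asymptotic to an explicit multiple of $\omega^{2s}$ for $0<s<1$ and, generically, of $\omega^2\ln^2\omega$ for $s=1$. The dipole-induced-dipole (DID) mechanism lies on this borderline but avoids the logarithm by symmetry, and obeys $C\sim A\omega^2$ with $A>0$. The amplitude $A$ exceeds the limit of the amplitudes of truncated dipolar sums by an explicit term, proportional to the mass fluctuations of the cluster. No admixture of bond polarizability (BPOL) can cancel this term.

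## 1. Introduction

Disorder relaxes the wave-vector selection rule of Raman scattering, so that the whole acoustic band of a glass appears in its spectrum. The harmonic part of the Stokes intensity is usually written as [1]

$$I(\omega,T)\propto \omega^{-1}\,[n(\omega,T)+1]\,C(\omega)\,g(\omega), \tag{1}$$

with $n$ the Bose factor, $g$ the density of states and $C$ the light-vibration coupling coefficient. Measurements give a nearly linear $C$ around the boson peak and a steeper one at the lowest frequencies [2].

The form of $C$ has long been debated. Continuum theories with short-range fluctuations of the elasto-optic constants give $\omega^2$ for plane waves [3], and have been extended to damped waves [4]. Fracton arguments give other powers [5,6], which have been tested on percolating networks [7,8].

Pilla, Viliani, Dell'Anna and Ruocco [9] computed $C$ numerically for percolators above threshold. For DID they found a phonon-like portion followed by a rounded spectrum, and concluded against scaling. For BPOL they found several slopes, left the question open, and raised the possibility that $C$ tends to a constant at zero frequency.

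The rigorous literature does not decide these points. The Debye exponent of the integrated density of states is known [10], as is a local limit theorem for diffusion on the cluster [11], with an almost optimal rate [12]. For spectral measures such as $Cg$, the results known to us are upper bounds, for local observables and spring constants bounded away from zero [13,14]. The $\omega^2$ law for BPOL corresponds to the long-time tail predicted by mode-coupling theory [15]. None of this covers the infinite range of DID.

In the present work we find the exponent and the amplitude of $C$ for a class of long-range mechanisms that includes DID, for every $p>p_c$. No weak-disorder or plane-wave approximation is made.

The mechanism is specified by the change of polarizability that a displacement $u$ produces. In BPOL each bond contributes in proportion to the difference of $u$ across it. In a pair mechanism any two masses $x,y$, bonded or not, contribute $K(x-y)[u(x)-u(y)]$, with $K$ odd. For DID, $K$ is a derivative of the dipole tensor and decays as $r^{-4}$. We allow the two kinds of mechanism to act together.

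## 2. Results and discussion

Our method is to compute how the smoothed Raman amplitude responds to the opening of one bond, and to sum these responses by an exact variance formula. A resolvent estimate then gives the spectrum in narrow windows. The view of $C$ as a variance appears in [16]. The single-bond analysis and the variance formula are adapted from the fluctuation theory of homogenization [14,17]. We use the estimates of Dario and Gu [12] and Dario [18] as inputs.

The systems are the bond percolators of [9]. Each bond $e$ of $\mathbb Z^3$ is open ($a_e=1$) with probability $p$, where $p_c<p<1$. The infinite cluster $\mathcal C$ has indicator $\eta$ and density $\theta$, and

$$\kappa=\sum_x \mathrm{Cov}(\eta_0,\eta_x)$$

measures its mass fluctuations. We shall see that $0<\kappa<\infty$. Each site of $\mathcal C$ carries a unit mass with one degree of freedom, and the dynamical matrix is

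$$(Hu)(x)=\sum_{y\sim x}a_{xy}[u(x)-u(y)].$$

Let $D$ be the diffusion constant of $P_t=e^{-tH}$ on $\mathcal C$, so that $\sqrt D$ is the speed of sound.

The change of polarizability is $\sum_x f(x)u(x)$, with

$$f(x)=\eta_x\sum_y K(x-y)\eta_y+\eta_x\sum_{y\sim x}a_{xy}\,\zeta\cdot(x-y). \tag{2}$$

The vector $\zeta\in\mathbb R^3$ gives the BPOL part. For $K$ we take $K(0)=0$ and

$$K(z)=Y(\hat z)\,|z|^{-3-s}+K_0(z),\qquad 0<s\le1, \tag{3}$$

where $Y$ is a real, odd Lipschitz function on the unit sphere, and $K_0$ is real, odd and $O(|z|^{-4-\alpha})$ for some $\alpha>0$.

On stationary random fields, with norm $\|\phi\|^2=\mathbb E|\phi(0)|^2$, the operator $H$ is bounded and self-adjoint. Let $\mu$ be the spectral measure of $\sqrt H$ in the vector $f$, and define $N$ by $\int\varphi\,dN=\mathbb E[\eta_0\,\varphi(\sqrt H)(0,0)]$. These are the infinite-volume versions of $Cg\,d\omega$ and $g\,d\omega$. The coupling coefficient in a window $I=[\omega,\omega+\Delta]$ is [19]

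$$C(\omega)=\mu(I)/N(I).$$

Write $\langle\cdot\rangle$ for the average over the sphere, and expand $Y=\sum_{l\ \rm odd}Y_l$ in spherical harmonics. Put $\mathbf b=4\pi\langle Y(\hat z)\hat z\rangle$, which vanishes exactly when $Y_1=0$, and

$$M_s=16\pi^2\sum_l\gamma_{l,s}^2\langle Y_l^2\rangle,\qquad 
\gamma_{l,s}=\int_0^\infty \frac{j_l(r)}{r^{1+s}}\,dr=\frac{\sqrt\pi\;\Gamma\!\left(\frac{l-s}2\right)}{2^{2+s}\,\Gamma\!\left(\frac{l+3+s}2\right)}.$$

For $s=1$ the term $l=1$ is omitted.

**Theorem.** *Fix $p\in(p_c,1)$ and $\epsilon\in(0,1)$. Let $\omega\to0$ with $\omega^{2-\epsilon}\le\Delta=o(\omega)$. Then $N(I)\sim\omega^2\Delta/(2\pi^2D^{3/2})$, and the following hold.*

*(i) If $s<1$ and $Y\ne0$, then $C(\omega)\sim\theta\kappa M_s\,(\omega^2/D)^s$.*

*(ii) If $s=1$ and $\mathbf b\neq0$, then $C(\omega)\sim\dfrac{\theta\kappa|\mathbf b|^2}{3D}\,\omega^2\ln^2\omega$.*

*(iii) If $s=1$ and $\mathbf b=0$, then*

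$$\frac{C(\omega)}{\omega^2}\to A_{\rm loc}+\frac{\theta\kappa M_1}{D},$$

*with $A_{\rm loc}\ge0$ given by Eq. (24). If $K$ is set to zero for $|z|>R$, then $C(\omega)/\omega^2$ has a limit $A^{(R)}$, and $A^{(R)}\to A_{\rm loc}$ as $R\to\infty$.*

*(iv) For pure BPOL ($K=0$, $\zeta\neq0$), $A_{\rm loc}>0$.*

For DID, let $\mathbf n_1,\mathbf n_2,\mathbf n_3$ be the two polarization directions and the direction of displacement. Put $Q(k)=\prod_i(\mathbf n_i\cdot k)$. Its harmonic part $Q_3=Q-|k|^2\nabla^2Q/10$ is nonzero, because $|k|^2$ does not divide a product of real linear forms. Up to a constant factor, which we set to one,

$$K(z)=Q(\nabla)|z|^{-1}=-15\,Q_3(\hat z)|z|^{-4}.$$

Thus $s=1$ and $\mathbf b=0$. Since $\gamma_{3,1}=1/15$, part (iii) gives the following.

**Corollary.** *For DID, alone or together with any BPOL term,*

$$\lim_{\omega\to0}\frac{C(\omega)}{\omega^2}=\lim_{R\to\infty}A^{(R)}+\frac{16\pi^2\langle Q_3^2\rangle\,\theta\kappa}{D}>0. \tag{4}$$

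For mutually orthogonal $\mathbf n_i$, $\langle Q_3^2\rangle=1/105$. We now prove the theorem.

***Known estimates.*** Let $\bar P_t(x)=(4\pi Dt)^{-3/2}e^{-|x|^2/4Dt}$. We use the following published facts. The variables $\mathcal T(x)$ and $\mathcal M(x)$ have stretched exponential tails, uniformly in $x$.

* **(F1)** In every configuration, $P_t(x,z)\lesssim e^{-c|x-z|/\sqrt{1+t}}$ [20].
* **(F2)** For each $\delta>0$, $|P_t(x,z)-\theta^{-1}\bar P_t(x-z)|\lesssim t^{-2+\delta}$ if $x,z\in\mathcal C$ and $t\ge\max(\mathcal T(x),|x-z|)$ ([12], Theorem 1).
* **(F3)** If $r\ge\mathcal M(x)$, $z\in\mathcal C$ and $t\ge\max(4r^2,|x-z|)$, the root-mean-square gradient of $P_t(\cdot,z)$ along the open bonds of $\mathcal C$ within distance $r$ of $x$ is $\lesssim t^{-2}$ ([12], Theorem 3).
* **(F4)** There is a harmonic map $\Psi(x)=x+\chi(x)$ on $\mathcal C$ with $\chi$ sublinear. Each of its components is unique up to a constant. All moments of $\eta_x\eta_y|\chi(x)-\chi(y)|$ are bounded uniformly in $x,y$ ([18], Theorem 1 and Sec. 2.1; [21]).
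* **(F5)** The radius of a finite cluster has an exponential tail [22]. For some $\rho$, the probability that $x,y$ are connected only by paths longer than $\rho|x-y|$ is exponentially small in $|x-y|$ [23].

We write $a\lessapprox b$ if $|a|\lesssim t^\delta b$ for every $\delta>0$. For a random variable, $X\prec b$ means $\|X\|_q\lessapprox b$ for every finite $q$, and $O_\prec(b)$ denotes such a term. The relation $\prec$ respects sums and products, by the Minkowski and Hölder inequalities. Constants may depend on $p$.

For $t\ge1$, $m\ge0$ and $q<\infty$,

$$\sum_z(1+|z-x|)^m\big\|\eta_x\eta_z[P_t(x,z)-\theta^{-1}\bar P_t(x-z)]\big\|_q\lessapprox t^{(m-1)/2}, \tag{5}$$

and, for $|x-y|\le\sqrt t$,

$$\sum_z(1+|z-x|)^m\big\|\eta_x\eta_y[P_t(x,z)-P_t(y,z)]\big\|_q\lessapprox|x-y|\,t^{(m-1)/2}. \tag{6}$$

Indeed, (F1) removes the terms with $|z-x|>t^{1/2+\delta}$, and events of probability smaller than every power of $t$ can be discarded. Then (5) follows from (F2). For (6), apply (F5) to join both $x$ and $y$ to a site of $\mathcal C$ at distance about $2|x-y|t^\delta$ from $x$. This gives an open path from $x$ to $y$ of length $\lesssim|x-y|t^\delta$. On each of its bonds, (F3) with $r=t^\delta$ bounds the gradient by a constant times $t^{-2+3\delta/2}$. Summing over the path and over $z$ gives (6).

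Fix a bond $e$. Superscripts $\pm$ mean that $e$ is forced open or closed, and $\partial_eX=X^+-X^-$. Since $0<p<1$, moment bounds for $X$ carry over to $X^\pm$.

The set $B_e=\mathcal C^+\setminus\mathcal C^-$ is either empty or a finite branch attached by $e$ alone. By (F5), the probability that it contains $y$ decays exponentially with the distance from $y$ to $e$. Burkholder's inequality gives $\|X-\mathbb EX\|_q^2\lesssim\sum_e\|\partial_eX\|_q^2$ for $q\ge2$. Since $\partial_e\eta_y=1_{y\in B_e}$, Young's inequality yields, for deterministic weights $w$,

$$\Big\|\sum_yw(y)(\eta_y-\theta)\Big\|_q\lesssim\|w\|_{\ell^2}. \tag{7}$$

We say that a stationary field $\phi$ has *size* $b$ if $\|\phi\|\lessapprox b$ and $|\phi|$ is bounded by a fixed power of $t$. Here $b$ always lies between two fixed powers of $t$. By interpolation, for each $\delta$ there is $q>2$ with $\|\phi(0)\|_q\lesssim t^\delta b$. Multiplying $\phi(x)$ by a variable $X\prec a$ therefore gives an $L^2$ norm $\lessapprox ab$.

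Let $P=P_t$, and let $\bar P$ be convolution with $\bar P_t$ on $\mathbb Z^3$. By Poisson summation its symbol is $\hat P(k)=e^{-Dt|k|^2}+O(e^{-ct})$ on $[-\pi,\pi]^3$. If $\phi$ has size $b$, then

$$\|P\eta\phi-\theta^{-1}\eta\bar P\eta\phi\|\lessapprox t^{-1/2}b,\qquad\|\bar P(\eta-\theta)\bar P\phi\|\lessapprox t^{-3/4}b. \tag{8}$$

The first bound follows from (5). For the second, write the field at the origin as $\sum_z\phi(z)\sum_y\bar P_t(y)\bar P_t(y-z)(\eta_y-\theta)$. Apply (7) to the inner sum, and use $\sum_z\|\bar P_t(\cdot)\bar P_t(\cdot-z)\|_{\ell^2}\lesssim t^{-3/4}$.

***Plane waves.*** Let $t$ be large and $|k|\le t^{-1/2}\ln t$. Put $v_r=P_re^{ik\cdot x}$ and $\bar v_r(x)=e^{-Dr|k|^2}e^{ik\cdot x}$. We claim that

$$\eta_x[v_r(x)-\bar v_r(x)]\prec t^{-1/2}\qquad(t/4\le r\le t), \tag{9}$$

$$\eta_x\eta_y[v_r(x)-v_r(y)]\prec t^{-1/2}\qquad(0\le r\le t,\ x\sim y), \tag{10}$$

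and, for $t/2\le r\le t$ and $|x-y|\le t^{1/4}$,

$$\eta_x\eta_y\big[v_r(x)-v_r(y)-i\bar v_r(x)\,k\cdot(\Psi(x)-\Psi(y))\big]\prec t^{-3/4}|x-y|. \tag{11}$$

For (9), replace $P_r$ by $\theta^{-1}\bar P_r\eta$ using (5), and then $\eta$ by $\theta$ using (7). For (10), write the difference as $\sum_z[P_r(x,z)-P_r(y,z)](e^{ik\cdot z}-e^{ik\cdot x})$. Then use (6) with $m=1$, or (F1) if $r<1$.

For (11), put $\tau=\sqrt t$ and

$$F(z)=v_{r-\tau}(z)-\bar v_r(x)\big[1+ik\cdot(\Psi(z)-\Psi(x))\big].$$

Since $P_\tau\Psi=\Psi$, the bracket in (11) equals $\sum_z[P_\tau(x,z)-P_\tau(y,z)]F(z)$. By (9), (F4) and Taylor's formula, $\eta_x\eta_zF(z)\prec t^{-1/2}+|z-x|^2/t$. Now (6) at time $\tau$, with $m=0$ and $m=2$, gives (11).

***The long-range sum.*** Define $\lambda(k)=\sum_zK(z)\sin(k\cdot z)$, which is $\lessapprox t^{-s/2}$ for the wave vectors considered. Define also

$$T(x)=\eta_x\sum_yK(x-y)\eta_y[v_t(x)-v_t(y)],$$

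$$Z(x)=\eta_x\sum_yK(x-y)\big\{\eta_y[\chi(x)-\chi(y)]+(\eta_y-\theta)(x-y)\big\}.$$

The series for $Z$ converges in every $L^q$, by (F4) and (7), because $K\in\ell^1$ and $|z|K(z)\in\ell^2$. We claim that

$$T(x)=i\bar v_t(x)\big[\eta_x\theta\lambda(k)+k\cdot Z(x)\big]+O_\prec(t^{-1/2-s/4}). \tag{12}$$

Drop the index $t$. Since $\sum_yK(x-y)[\bar v(x)-\bar v(y)]=i\bar v(x)\lambda(k)$, the remainder in (12) is $\eta_x\sum_yK(x-y)R(y)$, where

$$R(y)=\eta_y\big[v(x)-v(y)-i\bar v(x)k\cdot(\Psi(x)-\Psi(y))\big]-\theta L(y),$$

$$L(y)=\bar v(x)-\bar v(y)-i\bar v(x)k\cdot(x-y).$$

For $|x-y|\le t^{1/4}$ we have $\eta_xR(y)\prec t^{-3/4}|x-y|$, by (11) and $|L|\lesssim|k|^2|x-y|^2$. These terms sum to $O_\prec(t^{-1/2-s/4})$.

For $|x-y|>t^{1/4}$, rearrange $R$ as

$$R(y)=\eta_y\big[(v-\bar v)(x)-(v-\bar v)(y)-i\bar v(x)k\cdot(\chi(x)-\chi(y))\big]+(\eta_y-\theta)L(y).$$

On $\{x\in\mathcal C\}$ the first term is $\prec t^{-1/2}$ by (9) and (F4), and the sum of $|K|$ over this range is $\lesssim t^{-s/4}$. The second term has deterministic weights with $|L|\le2|k||x-y|$, so by (7) it contributes $O_\prec(t^{-1/2-1/8-s/4})$. This proves (12).

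***The response to one bond.*** For a finite set $A$ of bonds let $w_A=\prod_{e\in A}(a_e-p)/\sqrt{p(1-p)}$. These products form an orthonormal basis of $L^2$. Define $Gw_A=(1+|A|)^{-1/2}w_A$. Then $G$ is an injective contraction commuting with translations, and expansion in this basis gives

$$\mathrm{Cov}(X,X')=p(1-p)\sum_e\mathbb E[(G\partial_eX)(G\partial_eX')].$$

Let $e_j$ be the bond from $0$ to the unit vector $\hat e_j$. Write $B_j=B_{e_j}$ and $d_jv=v(\hat e_j)-v(0)$. For a real stationary field with $\sum_x\|\partial_{e_j}\phi(x)\|_2<\infty$, translation invariance gives

$$\sum_xe^{ik\cdot x}\,\mathrm{Cov}(\phi(0),\phi(x))=p(1-p)\sum_{j=1}^3\Big\|G\sum_xe^{ik\cdot x}\partial_{e_j}\phi(x)\Big\|_2^2. \tag{13}$$

In particular $\kappa=p(1-p)\sum_j\|G|B_j|\|_2^2$. This is finite, and it is positive because $B_j\neq\emptyset$ with positive probability.

We apply (13) to $u_t=P_tf$. This field is bounded uniformly in $t$. It has mean zero, because $\mathbb Ef=0$ by oddness and $H1=0$. Let $S_t(k)$ be its structure factor, the left side of (13).

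Opening $e_j$ changes $H$ by a rank-one term, so Duhamel's formula gives

$$W_j:=\sum_xe^{ik\cdot x}\partial_{e_j}u_t(x)=\sum_xv_t^+(x)\,\partial_{e_j}f(x)-\int_0^t d_jv^+_{t-r}\;d_ju_r^-\,dr. \tag{14}$$

The summability required in (13) follows from the same formula, with (F1), (F5) and $K\in\ell^1$.

Consider the first term of (14). Since $\eta^-=\eta^+-1_{B_j}$ and $K$ is odd, its pair part is

$$\sum_{x\in B_j}T^+(x)-\tfrac12\sum_{x,y\in B_j}K(x-y)[v_t^+(x)-v_t^+(y)].$$

Its BPOL part is the sum of $\zeta\cdot(x-y)[v_t^+(x)-v_t^+(y)]$ over the open bonds $\{x,y\}$ of $\mathcal C^+$ that are not open bonds of $\mathcal C^-$. These are the open bonds inside $B_j$, together with $e_j$ if it lies in $\mathcal C^+$.

By the maximum principle, $\Psi^+$ is constant on $B_j$. Hence (11) shows that all differences inside $B_j$ contribute $O_\prec(t^{-3/4})$. Set $d_j\Psi^+=0$ if $e_j$ is not in $\mathcal C^+$. Then (11), (12) and the exponential tail of $B_j$ give

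$$\sum_xv_t^+\partial_{e_j}f=ie^{-Dt|k|^2}\Big[\theta\lambda(k)|B_j|+k\cdot\Big(\sum_{x\in B_j}Z^+(x)+\zeta_j\,d_j\Psi^+\Big)\Big]+O_\prec(t^{-1/2-s/4}). \tag{15}$$

In particular this term is $\prec t^{-s/2}$.

The integral in (14) involves $u_r$ itself, and we control it by iteration. Suppose that $\|u_t\|\lessapprox t^{-\beta}$; this is true for $\beta=0$. The integrand vanishes unless $e_j$ lies in $\mathcal C^+$. So by (10), the integral has $L^2$ norm

$$\lessapprox t^{-1/2}+t^{1/2-\beta}. \tag{16}$$

Hence $S_t(k)^{1/2}\lessapprox t^{-s/2}+t^{1/2-\beta}$.

Now $\|\bar Pu_t\|^2=(2\pi)^{-3}\int\hat P^2S_t\,dk$. The region $|k|>t^{-1/2}\ln t$ contributes less than every power of $t$, because $\int S_t\,dk$ is bounded. By (8),

$$\|u_{2t}\|\lessapprox t^{-3/4}\sup_{|k|\le t^{-1/2}\ln t}S_t(k)^{1/2}+t^{-1/2-\beta}. \tag{17}$$

Thus $\beta$ may be replaced by $\min(\beta+\tfrac14,\ \tfrac34+\tfrac s2)$. After at most five steps,

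$$\|u_t\|\lessapprox t^{-\beta_*},\qquad\beta_*=\tfrac34+\tfrac s2. \tag{18}$$

If $s<1$, the bound (16) with $\beta=\beta_*$ is smaller than $t^{-s/2}$ by a power of $t$. So are the terms linear in $k$ in (15). In this case we put $\Xi_j=0$.

If $s=1$, then $\beta_*=5/4$, and

$$\Xi_j=\sum_{x\in B_j}Z^+(x)+d_j\Psi^+\Big(\zeta_j-\int_0^\infty d_ju_r^-\,dr\Big) \tag{19}$$

converges in $L^2$. In the integral in (14), the range $r>t/2$ contributes $\lessapprox t^{-3/4}$ in $L^2$, by (10) and (18). For $r\le t/2$, (11) gives, when $e_j$ lies in $\mathcal C^+$,

$$d_jv^+_{t-r}=ie^{-Dt|k|^2}k\cdot d_j\Psi^++O_\prec(t^{-3/4}+rt^{-3/2}).$$

Integrated against $(1+r)^{-5/4}$, the error is $\lessapprox t^{-3/4}$. Extending the remaining integral from $t/2$ to infinity costs the same amount.

In both cases, therefore, $W_j$ equals $ie^{-Dt|k|^2}[\theta\lambda(k)|B_j|+k\cdot\Xi_j]$ up to $O(t^{-s/2-\gamma})$ in $L^2$, for some $\gamma>0$. By (13) and the triangle inequality,

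$$S_t(k)^{1/2}=e^{-Dt|k|^2}\,\Sigma(k)^{1/2}+O(t^{-s/2-\gamma}), \tag{20}$$

uniformly for $|k|\le t^{-1/2}\ln t$, where

$$\Sigma(k)=p(1-p)\sum_j\big\|G\big(\theta\lambda(k)|B_j|+k\cdot\Xi_j\big)\big\|_2^2. \tag{21}$$

The density of states fits the same scheme. Take for $f$ the field $\eta$ multiplied by independent random signs, so that $\mu=N$. Translation invariance gives $S_t(k)=\mathbb E[\eta_0|v_t(0)|^2]\le1$. Then (17) and (9) give (18) and (20), with $s=0$ and $\Sigma=\theta$.

***Small wave vectors.*** We show that in each case

$$\Sigma(k)=\sigma(|k|)\,[\Sigma_0(\hat k)+o(1)] \tag{22}$$

uniformly in direction, with $\Sigma_0$ continuous. Here $\sigma(r)=r^{2s}$, except in case (ii), where $\sigma(r)=r^2\ln^2r$. For the density of states, $\sigma=1$ and $\Sigma_0=\theta$.

Except in case (ii), the plane-wave expansion gives

$$\lambda_0(\hat k):=\lim_{\varrho\to0}\int_{|z|>\varrho}\frac{Y(\hat z)\sin(\hat k\cdot z)}{|z|^{3+s}}\,dz=4\pi\sum_l(-1)^{(l-1)/2}\gamma_{l,s}Y_l(\hat k),$$

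so that $\langle\lambda_0^2\rangle=M_s$. Split the sum defining $\lambda(k)$ at $|z|=\varrho/|k|$. The outer part, divided by $|k|^s$, is a Riemann sum for the integral over $|z|>\varrho$, up to a vanishing contribution from $K_0$.

For $s<1$ the inner part is $O(|k|^s\varrho^{1-s})$. Letting $k\to0$ and then $\varrho\to0$ gives $\lambda=|k|^s[\lambda_0+o(1)]$. Hence $\langle\Sigma_0\rangle=\theta^2\kappa M_s$.

For $s=1$ the inner part is $k\cdot\mathbf w_{\varrho/|k|}+O(|k|\varrho^2)$, where

$$\mathbf w_R=\sum_{|z|\le R}K(z)z=\mathbf b\ln R+\mathbf w+o(1)$$

for some vector $\mathbf w$. The last equality follows by comparison with the integral, since the error per lattice cell is summable.

If $\mathbf b\ne0$, then $\lambda=\mathbf b\cdot k\,\ln(1/|k|)+O(|k|)$, and $\langle\Sigma_0\rangle=\theta^2\kappa|\mathbf b|^2/3$.

If $\mathbf b=0$, then $\lambda=|k|\lambda_0(\hat k)+\mathbf w\cdot k+o(|k|)$. Now $\lambda_0$ has no $l=1$ component, so it is orthogonal on the sphere to every linear function of $\hat k$. The cross term in (21) averages to zero, and

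$$\langle\Sigma_0\rangle=\theta^2\kappa M_1+\theta D\,A_{\rm loc}, \tag{23}$$

$$A_{\rm loc}=\frac{p(1-p)}{3\theta D}\sum_j\big\|G\big(\theta|B_j|\,\mathbf w+\Xi_j\big)\big\|_2^2. \tag{24}$$

***Narrow windows.*** Put $t=\omega^{-2}$ and $h=\Delta/\omega$, so that $h\to0$ and $h\ge t^{-1/2+\epsilon/2}$. Fix $\xi_0$ in the upper half-plane, and set

$$\xi=e^{-1}+h\xi_0,\qquad\phi=\theta^{-1}(\bar P-\xi)^{-1}u_t.$$

The field $\phi$ has size $h^{-1/2}t^{-\beta_*}$. To see this, note that $S_t\lessapprox t^{-s}$ on the shell $|\hat P-e^{-1}|<1/10$, and that $\int|\hat P-\xi|^{-2}dk\lesssim t^{-3/2}/h$ there. Off the shell, (18) suffices. Moreover, the $\ell^1$ norm of the kernel of $(\bar P-\xi)^{-1}$ is bounded by the $C^2$ norm of its symbol. That norm is $\lesssim th^{-3}$, so $|\phi|$ is bounded by a power of $t$.

The two bounds (8) show that $P\eta\bar P\phi-\eta\bar P^2\phi$ and $u_{2t}-\theta^{-1}\eta\bar Pu_t$ both have norm $\lessapprox t^{-1/2}h^{-1/2}t^{-\beta_*}$. The same bound therefore holds for $(P-\xi)\eta\bar P\phi-u_{2t}$. Since $\|(P-\xi)^{-1}\|\lesssim1/h$,

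$$h^{1/2}\big\|(P-\xi)^{-1}u_{2t}-\eta\bar P\phi\big\|\lessapprox h^{-1}t^{-1/2-\beta_*}\le t^{-\epsilon/2-\beta_*}.$$

By the second bound in (8),

$$h\,\big|\,\|\eta\bar P\phi\|^2-\theta\|\bar P\phi\|^2\big|\lessapprox t^{-3/4-2\beta_*}.$$

We express $\|\bar P\phi\|^2$ through $S_t$ and insert (20). Because $h\int\hat P^2|\hat P-\xi|^{-2}dk\lesssim t^{-3/2}$, the error in (20) again saves a power of $t$. Thus, for some $\gamma'>0$,

$$h\int\frac{e^{-4t\omega'^2}\,\mu(d\omega')}{|e^{-t\omega'^2}-\xi|^2}=\frac h\theta\int_{|k|\le t^{-1/2}\ln t}\frac{e^{-4Dt|k|^2}\,\Sigma(k)}{|e^{-Dt|k|^2}-\xi|^2}\,\frac{dk}{(2\pi)^3}+O(t^{-2\beta_*-\gamma'}). \tag{25}$$

Let $\nu$ be the image of $e^{-4t\omega'^2}\mu(d\omega')$ under the map $X=(e^{-t\omega'^2}-e^{-1})/h$, divided by

$$\mathcal N=\frac{\omega^2\Delta\;\sigma(\omega/\sqrt D)}{2\pi^2D^{3/2}\,\theta}.$$

Since $\mathcal N/h\gtrsim t^{-2\beta_*}$, the error in (25) is negligible. On the right of (25), the Lorentzian concentrates at $|k|=\omega/\sqrt D$ as $h\to0$. Using (22), we find for every $\xi_0$ that

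$$\int\frac{\nu(dX)}{|X-\xi_0|^2}\to\frac{e^{-3}}2\,\langle\Sigma_0\rangle\,\frac{\pi}{\operatorname{Im}\xi_0}.$$

By the continuity theorem for Poisson integrals of positive measures, $\nu$ converges vaguely to $\tfrac12e^{-3}\langle\Sigma_0\rangle\,dX$. The window $I$ is mapped to $[-2/e+o(1),\,0]$, and on it the weight $e^{-4t\omega'^2}$ tends to $e^{-4}$. Hence

$$\mu(I)=\mathcal N\,[\langle\Sigma_0\rangle+o(1)].$$

With $\sigma=1$ and $\Sigma_0=\theta$, this is the stated law for $N(I)$. Dividing the two laws gives

$$C(\omega)=\theta^{-1}\sigma(\omega/\sqrt D)\,[\langle\Sigma_0\rangle+o(1)].$$

This proves (i), (ii) and the first assertion of (iii).

***Truncated sums and pure BPOL.*** The kernel cut off at $R$ is of the form (3) with $s=1$ and $Y=0$. Its amplitude $A^{(R)}$ is therefore (24), with $\mathbf w_R$ in place of $\mathbf w$ and with its own $\Xi_j^{(R)}$.

As $R\to\infty$, we have $\mathbf w_R\to\mathbf w$, $Z^{(R)}\to Z$ in every $L^q$, and $f^{(R)}\to f$ uniformly. The constants in (18) depend on $K$ only through a bound on $|z|^4|K(z)|$, so they are uniform in $R$. Dominated convergence in (19) gives $\Xi_j^{(R)}\to\Xi_j$ in $L^2$. This completes (iii).

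For (iv), let $\ell(x)=\zeta\cdot x$ and $\psi=\zeta\cdot\Psi$. Then $f=\eta H\ell$, so on $\mathcal C$

$$\int_0^Tu_r\,dr=\ell-P_T\ell=\ell-\psi+P_T(\zeta\cdot\chi).$$

By (6) and (F4), the difference of the last term between two fixed sites of $\mathcal C$ tends to zero as $T\to\infty$. When both ends of $e_j$ lie in $\mathcal C^-$, Eq. (19) therefore gives

$$\zeta\cdot\Xi_j=(d_j\psi^+)(d_j\psi^-).$$

Since $\psi$ is not constant, there is a $j$ for which $d_j\psi^+\ne0$ with positive probability. On this event $B_j$ is empty, by the maximum principle, so both ends of $e_j$ lie in $\mathcal C^-$. If $d_j\psi^-$ vanished, $\psi^-$ would remain harmonic when $e_j$ is opened. Uniqueness in (F4) would then force $d_j\psi^+=0$, a contradiction. Thus $\Xi_j\neq0$. As $G$ is injective and $\mathbf w=0$, (24) is positive. This completes the proof. ∎

***Discussion.*** The theorem settles the low-frequency end of the problem studied in [9]. For bond percolators, DID does obey a power law there, with exponent exactly 2 at every concentration above threshold. This does not conflict with the rounded spectra reported above the crossover, a range about which we prove nothing. The small BPOL slope seen in [9] cannot persist as $\omega\to0$, and for neither mechanism does $C$ approach a nonzero constant.

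The second term of (4) has a simple origin. Opening a bond may attach a finite branch, and so change the mass of the cluster. Through the dipolar field this extra mass couples to the vibration at distances of the order of the wavelength. The coupling has octupolar dependence on the direction of $k$, whereas a finite-range mechanism gives a dipolar one. The two cannot interfere after the angular average. It follows that the limits $\omega\to0$ and $R\to\infty$ do not commute: a calculation with a fixed spherical cut-off misses this term, however large the cut-off.

The nearly linear coefficients measured in glasses [2] cannot be limiting laws of this model for DID, BPOL or any mixture of the two. Within the class (3), a limiting exponent between 0.7 and 1 requires $s$ between 0.35 and 0.5, a slower decay than the dipolar one.

We add one heuristic remark, which is not part of the theorem. Assume single-length scaling near threshold, with correlation length $L$, fractal dimension $d_f$ and spectral dimension $d_s$. Then $\theta\kappa\sim L^{3d_f-6}$. At the crossover, $\omega^2/D\sim L^{-2}$ and $\omega\sim L^{-d_f/d_s}$. The explicit term in (4) then contributes to $C$ an amount of order

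$$\omega^{\,d_s(8-3d_f)/d_f}.$$

For $d_f\approx2.52$ and $d_s\approx1.33$ the exponent is about 0.23. This is the DID exponent of the scaling theory [6] for unit strain exponent, and it is close to the threshold slope 0.2 reported in [9].

In conclusion, the low-frequency coupling coefficient of a bond percolator above threshold follows an exact law, selected by the range and angular symmetry of the scattering mechanism. DID is the marginal case, with a strictly positive non-local amplitude. The results concern scalar vibrations and first-order DID, and they do not locate the crossover frequency. Site percolators are not covered, because we rely on (F2)–(F4) as published for the bond model. The question about the boson peak raised in [9] is also left open.
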